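\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\Z{{\mathbb{Z}}}
\def\N{{\mathbb{N}}}
\def\E{{\mathbb{E}}}
\def\P{{\mathbb{P}}}
\def\1{\mathbf{1}}
\def\e{\mathbf{e}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Corr}{Corr}

\title{A short proof of noise sensitivity in last-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ahlberg, Hillairet and Toropova showed that travel times in geometric last-passage percolation are noise sensitive when the noise acts on a Bernoulli encoding of the weights. Their argument rests on precise estimates for the probability that a geodesic visits a given vertex. We give a short proof of their theorem that needs no information on the location of geodesics. We average the travel time over translations. The average has small influences by symmetry, and it is close to the original travel time by superadditivity. The only results we import are hypercontractivity and classical estimates on the law of a single travel time.
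\end{abstract}

\section{Introduction}

An observable of many independent random bits is called noise sensitive if resampling a small proportion of the bits leaves it almost uncorrelated with its former value. The concept is due to Benjamini, Kalai and Schramm~\cite{BKS99}, whose main example was the crossing of a square in critical planar percolation.

For models of spatial growth the theory is much younger. Ahlberg and de la Riva~\cite{AR26}, and then Dembin and Elboim~\cite{DE25}, obtained results for certain crossing times in first-passage percolation. In the continuum, the directed landscape was shown to be a black noise by Himwich and Parekh~\cite{HP24}, and a two-dimensional black noise by Ganguly, Ginsburg and Himwich~\cite{GGH26}. The first proof of noise sensitivity for the travel time of a lattice model in the Kardar-Parisi-Zhang (KPZ) class was given by Ahlberg, Hillairet and Toropova~\cite{AHT26}, for last-passage percolation with geometric weights. The purpose of this paper is to give a simpler proof of their theorem.

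\subsection{Main result}

Fix $p\in(0,1)$ and write $\N=\{0,1,\ldots\}$. Let $X=(X_{v,i})_{v\in\Z^2,i\in\N}$ be independent Bernoulli variables of parameter $p$, and give the vertex $v$ the geometric weight
\[
\omega_v:=\min\{i\ge0:X_{v,i}=1\}.
\]
For $t\ge0$, let $X^t$ be the result of resampling each bit of $X$, independently, with probability $1-e^{-t}$. Let $\omega^t$ be the weights encoded by $X^t$.

A {\bf directed path} is a lattice path with steps in $\{(1,0),(0,1)\}$. For $u\le v$ coordinatewise, the {\bf travel time} $T(u,v)$ is the largest value of $\sum_{x\in\gamma}\omega_x$ over directed paths $\gamma$ from $u$ to $v$, endpoints included. A maximising path is a {\bf geodesic}. We put $\e_+:=(1,1)$, $\e_-:=(1,-1)$ and $T_n:=T(0,n\e_+)$.

\begin{theorem}[{\cite[Theorem~1.1]{AHT26}}]\label{th:main}
For every $p\in(0,1)$ and $t>0$,
\[
\lim_{n\to\infty}\Corr\big(T_n(\omega),T_n(\omega^t)\big)=0.
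\]
\end{theorem}

It is remarked in~\cite{AHT26} that $t$ may tend to zero with $n$, as long as $t\log n\to\infty$. One additional lemma lets us recover this too.

\begin{theorem}\label{th:rate}
For every $p\in(0,1)$ there exist $0<c,C<\infty$ such that for all $n\ge1$ and $t>0$,
\[
\Corr\big(T_n(\omega),T_n(\omega^t)\big)\le Cn^{-c\min\{t,1\}}.
\]
\end{theorem}

Throughout, $c$ and $C$ denote positive finite constants that depend only on $p$ and may change from line to line.

\subsection{Influences and averaging}

The proof in~\cite{AHT26} has two parts. The first is an extension to real-valued functions of the influence criterion of~\cite{BKS99}; see also Caravenna and Donadini~\cite{CD25}. The second, and longer, part bounds the influences by estimating the probability that a given vertex lies on a geodesic. Building on~\cite{BBS20,GJR25}, it uses coupled stationary versions of the model, tail bounds for their exit points, and estimates for random walks staying non-negative.

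We avoid all of this by never estimating the influences of $T_n$. For $m\ge1$, consider instead the average
\[
F_{n,m}:=\frac1m\sum_{j=0}^{m-1}T_{n,j},\qquad\text{where }T_{n,j}:=T(j\e_-,\,n\e_++j\e_-).
\]
A directed path meets each antidiagonal at most once. Hence, wherever geodesics tend to go, a given vertex lies in expectation on at most one of the $m$ geodesics involved. Hypercontractivity turns this into a covariance bound at one fixed noise level.

\begin{proposition}\label{prop:cov}
There exists $s=s(p)\ge1$ such that for all $n,m\ge1$,
\[
\Cov\big(F_{n,m}(\omega),F_{n,m}(\omega^s)\big)\le Cn\,m^{-9/10}.
\]
\end{proposition}

The variance of $T_n$ has order $n^{2/3}$, so the bound is useful when $m=n^{2/5}$. At that scale, averaging has a negligible effect.

\begin{proposition}\label{prop:close}
For $m=\lceil n^{2/5}\rceil$ we have $\|T_n-F_{n,m}\|_2=o(n^{1/3})$ as $n\to\infty$.
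\end{proposition}

The two propositions give Theorem~\ref{th:main} at noise level $s$, and Jensen's inequality extends it to every $t>0$.

\subsection{Relation to earlier work}

The ingredients are known, and our contribution is to observe that together they suffice. Averaging over translations in order to make influences small is the device by which Benjamini, Kalai and Schramm~\cite{BKS03} proved sublinear variance in first-passage percolation; uniform averages like ours appear in work of Alexander and Zygouras~\cite{AZ13}. Applying hypercontractivity to discrete derivatives goes back to Kahn, Kalai and Linial~\cite{KKL88}. Interpolating between noise levels by convexity is standard, see e.g.\ Chatterjee~\cite{Cha14}. The proof of Proposition~\ref{prop:close} adapts the superadditivity argument of Corwin, Ferrari and P\'ech\'e~\cite{CFP12} for slow decorrelation.

We quote two results: the hypercontractive inequality (Theorem~\ref{th:hyper}), and the one-point estimates of~\cite{Joh00,BDM+01} (Theorem~\ref{th:onepoint}). The proof in~\cite{AHT26} also relies on hypercontractivity, and on~\cite{BDM+01} for the variance of $T_n$. From the latter paper we take, in addition, the mean, the fourth moment and the lower tail. We use no result of~\cite{AHT26}. Nor do we reprove their influence criterion or their bounds on geodesics, which are of interest in their own right.

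\subsection{Organization of the article}

Propositions~\ref{prop:cov} and~\ref{prop:close} are proved in Sections~\ref{se:cov} and~\ref{se:close}, which are independent of each other. Theorem~\ref{th:main} is deduced in Section~\ref{se:proof}. Section~\ref{se:rate} is needed only for Theorem~\ref{th:rate}, and Section~\ref{se:open} records an open problem.

\section{A covariance bound for the averaged travel time}\label{se:cov}

We first recall the Fourier expansion of a function of the bits, and then apply it to $F_{n,m}$.

\subsection{Noise sensitivity in a Fourier framework}

For finite $S\subseteq\Z^2\times\N$, let $\chi_S(X):=\prod_{b\in S}(X_b-p)/\sqrt{p(1-p)}$. These functions form an orthonormal basis of $L^2$, and $\E[\chi_S(X^t)\mid X]=e^{-t|S|}\chi_S(X)$. For $f\in L^2$, with $\hat f(S):=\E[f\chi_S]$, we therefore have
\begin{equation}\label{eq:Q}
Q_t(f):=\Cov\big(f(X),f(X^t)\big)=\sum_{S\ne\emptyset}e^{-t|S|}\hat f(S)^2 .
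\end{equation}
In particular, $\sqrt{Q_t}$ is a seminorm and $\sqrt{Q_t(f)}\le\|f\|_2$.

\begin{lemma}\label{le:jensen}
For all non-constant $f\in L^2$ and $s,t>0$,
\[
0\le\Corr\big(f(X),f(X^t)\big)\le\Corr\big(f(X),f(X^s)\big)^{\min\{t/s,1\}}.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:Q}, the correlation at level $t$ is the mean of $e^{-t|S|}$ under the probability weights $\hat f(S)^2/\Var(f)$, $S\neq\emptyset$. It is thus non-negative and non-increasing in $t$, which settles the case $t\ge s$. For $t<s$, apply Jensen's inequality to the concave function $x\mapsto x^{t/s}$.
\end{proof}

\begin{theorem}[Hypercontractivity]\label{th:hyper}
For every $r\in(1,2)$ there exists $s=s(p,r)\ge1$ such that $Q_s(f)\le\|f\|_r^2$ for all $f\in L^2$.
\end{theorem}

For functions of finitely many bits, this follows from the General Hypercontractivity Theorem in~\cite[Chapter~10]{ODo14}, which gives $\sum_Se^{-s|S|}\hat f(S)^2\le\|f\|_r^2$ with $s$ independent of the number of bits. For general $f$, apply it to the conditional expectation of $f$ given a finite set of bits, and let this set increase.

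\subsection{Proof of Proposition~\ref{prop:cov}}

Write $F=F_{n,m}$, and take $s$ from Theorem~\ref{th:hyper} with $r=40/39$. Let $\gamma_j$ be the geodesic for $T_{n,j}$ whose sequence of steps comes first in lexicographic order, and set
\[
h_v:=\frac1m\sum_{j=0}^{m-1}\1_{\{v\in\gamma_j\}}\in[0,1].
\]
The path $\gamma_j$ has the law of $\gamma_0+j\e_-$. Moreover, $\gamma_0$ has $2n+1$ vertices and contains at most one of the points $v-j\e_-$, since these lie on a common antidiagonal. Hence
\begin{equation}\label{eq:h}
\E[h_v]=\frac1m\sum_{j=0}^{m-1}\P(v-j\e_-\in\gamma_0)\le\frac1m
\qquad\text{and}\qquad\sum_{v\in\Z^2}\E[h_v]=2n+1.
\end{equation}

Let $F^v$ be the value of $F$ after $\omega_v$ has been replaced by $0$. This replacement lowers $T_{n,j}$ by at most $\omega_v\1_{\{v\in\gamma_j\}}$, so
\[
0\le F-F^v\le\omega_vh_v .
\]
As $F^v$ does not depend on the bits at $v$, the functions $F$ and $F-F^v$ have the same Fourier coefficient at every set $S$ containing such a bit. Each non-empty $S$ contains a bit of some vertex. By~\eqref{eq:Q} and Theorem~\ref{th:hyper}, it follows that
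\[
Q_s(F)\le\sum_vQ_s(F-F^v)\le\sum_v\|\omega_vh_v\|_{40/39}^2 .
\]
H\"older's inequality, the bound $h_v\le1$ and the first part of~\eqref{eq:h} give
\[
\|\omega_vh_v\|_{40/39}^2\le\|\omega_v\|_{40}^2\,\|h_v\|_{20/19}^2\le C\,\E[h_v]^{19/10}\le Cm^{-9/10}\,\E[h_v].
\]
Summing over $v$ with the second part of~\eqref{eq:h} completes the proof.\qed

\section{Comparison between the travel time and its average}\label{se:close}

In this section we show that all the translates $T_{n,j}$, suitably centred, are close to one and the same travel time across a slightly smaller square. Noise plays no role here.

\subsection{One-point estimates}

For integers $a,b\ge1$ let $G(a,b):=T(\e_+,(a,b))$ be the travel time across a rectangle of $a\times b$ vertices. Its law is symmetric in $a$ and $b$, and $T_n$ has the law of $G(n+1,n+1)$. The shape function and its value on the diagonal are
\[
g(a,b):=\frac{(1-p)(a+b)+2\sqrt{(1-p)ab}}{p}\qquad\text{and}\qquad\mu:=g(1,1).
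\]

\begin{theorem}[\cite{Joh00,BDM+01}]\label{th:onepoint}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For fixed $\lambda\ge1$, as $b\to\infty$, the variable $b^{-1/3}\big(G(\lfloor\lambda b\rfloor,b)-g(\lambda,1)b\big)$ converges in distribution, and with all its moments, to a positive multiple of a GUE Tracy-Widom variable.
\item There exist $c,\delta,L>0$ such that for all large $b$, all $a\in[b,2b]$ and all $x\in[L,\delta b^{2/3}]$,
\[
\P\big(G(a,b)\le g(a,b)-xb^{1/3}\big)\le e^{-cx^3}.
\]
\end{enumerate}
\end{theorem}

Convergence in distribution is due to Johansson~\cite{Joh00}. Convergence of moments and part~(ii) are Corollary~1.3 and Theorem~1.1 of~\cite{BDM+01}, whose parameter $t^2$ is our $1-p$.

Part~(i) with $\lambda=1$ gives, for some real constant $\beta$ and all large $n$,
\begin{equation}\label{eq:moments}
\E[T_n]=\mu n+\beta n^{1/3}+o(n^{1/3}),\qquad\|T_n-\mu n\|_4\le Cn^{1/3},\qquad\Var(T_n)\ge cn^{2/3}.
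\end{equation}
Write $x^+:=\max\{x,0\}$. Integrating the bound in part~(ii), and using $g(a,b)-G(a,b)\le Cb$ to handle $x>\delta b^{2/3}$, we obtain
\begin{equation}\label{eq:lower}
\E\big[\big(g(a,b)-G(a,b)\big)^+\big]\le Cb^{1/3}\qquad\text{for }b\le a\le2b.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:close}}

Let $m=\lceil n^{2/5}\rceil$ and $k=\lceil n^{3/5}\rceil$, with $n$ so large that $3m\le k\le n/4$. For $0\le j<m$ set
\[
Z_j:=T_{n,j}-U-2\mu k,\qquad\text{where }U:=T\big(k\e_+,(n-k)\e_+\big).
\]
Then $T_n-F_{n,m}=Z_0-\frac1m\sum_jZ_j$, so it suffices to bound $\|Z_j\|_2$ uniformly in $j$. Since $T_{n,j}$ and $U$ have the laws of $T_n$ and $T_{n-2k}$, and $k=o(n)$, we get from~\eqref{eq:moments} that $\|Z_j\|_4\le Cn^{1/3}$ and
\begin{equation}\label{eq:Delta}
\E[Z_j]=\Delta_n:=\E[T_n]-\E[T_{n-2k}]-2\mu k=o(n^{1/3}).
\end{equation}

We next show that $Z_j$ is hardly ever very negative. The weights being non-negative, concatenation of paths gives $T_{n,j}\ge A_j+U+B_j$, where
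\[
A_j:=T\big(j\e_-,(k-1)\e_+\big)\qquad\text{and}\qquad B_j:=T\big((n-k+1)\e_+,\,n\e_++j\e_-\big).
\]
Both $A_j$ and $B_j$ have the law of $G(k+j,k-j)$. Since $\sqrt{k^2-j^2}\ge k-j^2/k$, we have $g(k+j,k-j)\ge\mu k-Cm^2/k$. Thus~\eqref{eq:lower} yields
\[
\E\big[(-Z_j)^+\big]\le\E\big[(\mu k-A_j)^+\big]+\E\big[(\mu k-B_j)^+\big]\le C\Big(\frac{m^2}{k}+k^{1/3}\Big)\le Cn^{1/5}.
\]
Consequently, $\|Z_j\|_1=\E[Z_j]+2\,\E[(-Z_j)^+]\le\Delta_n+Cn^{1/5}$. By H\"older's inequality, $\|Z_j\|_2\le\|Z_j\|_1^{1/3}\|Z_j\|_4^{2/3}$, and therefore
\begin{equation}\label{eq:close}
\|T_n-F_{n,m}\|_2\le2\max_{0\le j<m}\|Z_j\|_2\le C\big(\Delta_n^++n^{1/5}\big)^{1/3}n^{2/9}.
\end{equation}
By~\eqref{eq:Delta}, the right-hand side is $o(n^{1/3})$.\qed

\section{Proof of Theorem~\ref{th:main}}\label{se:proof}

Take $s$ from Proposition~\ref{prop:cov} and $m=\lceil n^{2/5}\rceil$. Since $\sqrt{Q_s}$ is a seminorm bounded by the $L^2$ norm,
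\begin{equation}\label{eq:final}
\sqrt{Q_s(T_n)}\le\sqrt{Q_s(F_{n,m})}+\|T_n-F_{n,m}\|_2\le Cn^{8/25}+\|T_n-F_{n,m}\|_2 .
\end{equation}
As $8/25<1/3$, Proposition~\ref{prop:close} shows that $Q_s(T_n)=o(n^{2/3})$. The variance bound in~\eqref{eq:moments} then gives $\Corr\big(T_n(\omega),T_n(\omega^s)\big)\to0$. By Lemma~\ref{le:jensen}, the same holds with any $t>0$ in place of $s$.\qed

\section{A rate of decorrelation}\label{se:rate}

The only step above that comes without a rate is~\eqref{eq:Delta}. We supply one using the familiar path-crossing argument. Let $H(a,b):=\E[G(a,b)]$.

\begin{lemma}\label{le:concave}
For $a\ge2$ and $b\ge1$ we have $H(a+1,b)+H(a-1,b)\le2H(a,b)$.
\end{lemma}

\begin{proof}
Take a geodesic from $(1,1)$ to $(a+1,b)$ and a geodesic from $(2,1)$ to $(a,b)$. On each antidiagonal $x_1+x_2=3,\ldots,a+b$, subtract the first coordinate of the second path from that of the first path. This difference starts non-positive, ends non-negative, and changes by at most one at each step. Hence the paths share a vertex. Exchanging their portions after this vertex shows that
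\[
G(a+1,b)+T\big((2,1),(a,b)\big)\le G(a,b)+T\big((2,1),(a+1,b)\big),
\]
and it remains to take expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
We may assume that $n$ is large. Concatenation gives $H(a,b)\le H(ra,rb)/r$ for integers $r\ge1$. Letting $r\to\infty$ and using Theorem~\ref{th:onepoint}(i) and symmetry, we find that $H\le g$. In the other direction, \eqref{eq:lower} and symmetry give $H(a,b)\ge g(a,b)-Cn^{1/3}$ for $a,b\in[n/2+1,n+1]$.

Let $k=\lceil n^{3/5}\rceil$ as before, and $\ell=\lceil n^{2/3}\rceil$. For $a,b\in[n+1-2k,n+1]$, Lemma~\ref{le:concave} implies that
\begin{align*}
H(a+1,b)-H(a,b)&\le\frac{H(a,b)-H(a-\ell,b)}{\ell}\\
&\le\frac{g(a,b)-g(a-\ell,b)+Cn^{1/3}}{\ell}\le\frac\mu2+Cn^{-1/3}.
\end{align*}
The last step uses that $\partial_1g(x,b)=\big(1-p+\sqrt{(1-p)b/x}\big)/p$ equals $\mu/2$ at $x=b$, and that $b/x=1+O(n^{-1/3})$ for $x\in[a-\ell,a]$. By symmetry, vertical increments of $H$ obey the same bound. The difference $\E[T_n]-\E[T_{n-2k}]$ is a sum of $4k$ such increments, so
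\[
\Delta_n\le Ckn^{-1/3}\le Cn^{4/15}.
\]
Now~\eqref{eq:close} gives $\|T_n-F_{n,m}\|_2\le Cn^{14/45}\le Cn^{8/25}$. By~\eqref{eq:final} and~\eqref{eq:moments},
\[
\Corr\big(T_n(\omega),T_n(\omega^s)\big)\le Cn^{16/25-2/3}=Cn^{-2/75}.
\]
Since $\min\{t/s,1\}\ge\min\{t,1\}/s$, Lemma~\ref{le:jensen} proves the theorem with $c=2/(75s)$.
\end{proof}

\section{Open problems}\label{se:open}

It is asked in~\cite{AHT26} whether Theorem~\ref{th:main} remains true for the site-resampling noise, in which each weight is resampled as a whole. That noise is not hypercontractive, and our proof does not cover it. However, Proposition~\ref{prop:close} does not involve the noise, and~\eqref{eq:Q} has an analogue for site-resampling through the Efron-Stein decomposition. A solution to the following problem would therefore answer the question.

\begin{problem}
Let $\tilde\omega^s$ be obtained from $\omega$ by resampling each weight with probability $1-e^{-s}$, and let $m=\lceil n^{2/5}\rceil$. Show that for some $s<\infty$ we have $\Cov\big(F_{n,m}(\omega),F_{n,m}(\tilde\omega^s)\big)=o(n^{2/3})$.
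\end{problem}

\end{document}
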